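\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bs}{\backslash}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[LcK nilmanifolds with rational Lee class]{Locally conformal K\"ahler nilmanifolds\\ with rational Lee class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
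We prove that if a nilmanifold $\Gamma\bs G$ carries a locally conformal K\"ahler structure with non-zero rational Lee class, the complex structure being arbitrary, then $G$ is the product of a Heisenberg group and $\bR$. To this end we show that a compact complex manifold with an exact locally conformal K\"ahler metric of rational Lee class also has one with potential.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

We begin by fixing the terminology and reviewing what is known about locally conformal K\"ahler structures on nilmanifolds. All manifolds are connected.

A \emph{nilmanifold} is the quotient $\Gamma\bs G$ of a simply connected nilpotent Lie group by a lattice. The example that matters here is $G=H(1,n)\times\bR$, where $H(1,n)$ is the Heisenberg group of dimension $2n+1$. Its Lie algebra has a basis $X_1,Y_1,\ldots,X_n,Y_n,\xi$ with non-zero brackets $[X_i,Y_i]=-\xi$.

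Let $M$ be a compact complex manifold of complex dimension $m\geq2$. A Hermitian metric with fundamental form $\omega_M$ is \emph{locally conformal K\"ahler} (\emph{lcK}) if $d\omega_M=\theta\wedge\omega_M$ for a closed 1-form $\theta$, the \emph{Lee form}. We always assume that $\theta$ is not exact, which excludes the conformally K\"ahler case. The Lee class $[\theta]$ is \emph{rational} if the periods of $\theta$ form a cyclic group; one also says that the structure has lcK rank one. The operator $d_\theta=d-\theta\wedge{}$ defines the Morse--Novikov cohomology $H^*_\theta(M)$, and $d_\theta\omega_M=0$. An lcK metric
\begin{itemize}
\item is \emph{Vaisman} if $\theta$ is parallel;
\item has a \emph{potential} if, on a cover where $\theta=df$, one has $e^{-f}\omega_M=dd^c\varphi$ for a positive function $\varphi$ which deck transformations multiply by constants;
\item is \emph{exact} if $\omega_M=d_\theta\eta$ for a real 1-form $\eta$.
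\end{itemize}
Each condition implies the next. Here and below $d^c=\frac i2(\db-\partial)$, so that $dd^c=i\partial\db$.

The compact quotients of $H(1,n)\times\bR$ carry Vaisman structures \cite{CFdL}. Ugarte \cite{Ugarte} conjectured that no other nilmanifold is lcK. This is known when the complex structure is left-invariant (Sawai \cite{Sawai}) and in real dimension four (Bazzoni and Marrero \cite{BM}). In higher dimension and for arbitrary complex structures, Bazzoni \cite{Bazzoni} proved it for Vaisman metrics. Gomes \cite{Gomes} extended Bazzoni's theorem to solvmanifolds and to metrics with potential, and records the general lcK case as open.

Our main result, proved in Section \ref{sec:2}, requires neither invariance nor a special metric. Its only additional hypothesis is on the class $[\theta]$.

\begin{theorem*}
Suppose that a nilmanifold $V=\Gamma\bs G$ of dimension $2n+2$, $n\geq1$, has an lcK structure with rational Lee class. Then $G\cong H(1,n)\times\bR$.
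\end{theorem*}

A manifold which has an lcK metric with potential also has one with rational Lee class \cite{OVrank}. So this statement contains the Vaisman case and the case with potential, although Bazzoni's theorem is the last step of its proof. We do not settle Ugarte's conjecture for irrational Lee classes; see Remark \ref{rem:irr}.

Every lcK metric on a nilmanifold is exact, and the theorem follows from a general result on exact metrics.

\begin{theorem*}
A compact complex manifold which has an exact lcK metric with rational Lee class also has an lcK metric with potential.
\end{theorem*}

The question whether exactness yields a potential goes back to Ornea and Verbitsky \cite{OVMN}. A $dd^c$-lemma for $d_\theta$ would give a positive answer, but Goto \cite{Goto} showed that this lemma fails even on Vaisman manifolds; see also \cite{OVV}. We do not look for a potential of the given metric, but construct a new metric. A weaker positivity property, valid on all compact lcK manifolds, is the pseudoeffectivity of the class of $d^c\theta$, recently proved by Gentili and Otiman \cite{GO}.

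The proof takes place on the infinite cyclic K\"ahler cover. There a primitive of the K\"ahler form defines a line bundle, as in Gromov's work on K\"ahler hyperbolicity \cite{Gromov}. This bundle is very positive at the large end and asymptotically trivial at the small end. We produce holomorphic sections by combining H\"ormander's estimates at the first end with Taubes' analysis of periodic ends \cite{Taubes} at the second. Weighted Dolbeault theory on a cyclic cover also appears in the recent work on the global spherical shell conjecture \cite{OpenAI,Li}. We then show that a suitable section vanishes to finite order at the small end, by the isoperimetric argument used to remove singularities of holomorphic curves \cite{Gromov85}. Rescaling it gives holomorphic functions, which exclude certain local maximum sets in the sense of S\l odkowski \cite{Slodkowski}. A duality argument in the style of Harvey and Lawson \cite{HL} shows that these sets are the only obstruction to a potential.

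Section \ref{sec:3} contains two examples: an application to products with a circle, and a manifold showing that exactness is needed.

\section{Main result}\label{sec:2}

This section is devoted to the two results announced above, the second in a more precise form.

\begin{theorem}\label{main}
Suppose that a nilmanifold $V=\Gamma\bs G$ of dimension $2n+2$, $n\geq1$, has an lcK structure with rational Lee class. Then $G\cong H(1,n)\times\bR$.
\end{theorem}

\begin{theorem}\label{potential}
Let $M$ be a compact complex manifold of complex dimension $m\geq2$ with an exact lcK metric whose Lee class $[\theta]$ is rational. Then, for all sufficiently large $t>0$, the complex manifold $M$ has an lcK metric with potential and with Lee class $t[\theta]$.
\end{theorem}

We prove Theorem \ref{potential} first. The letters $c,C$ denote positive constants which may change from line to line, and psh stands for plurisubharmonic. Strictly psh functions are assumed to be smooth. For the standard facts on currents and analytic sets we refer to \cite{Demailly}.

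\subsection{The K\"ahler cover}
Write $\omega_M=d_\theta\eta$. Let $\pi\colon X\to M$ be the infinite cyclic cover on which $\theta$ becomes exact, and let $g_0,\omega_0$ be the pull-backs of the metric and of $\omega_M$. There are a generator $\gamma$ of the deck group, a number $\lambda>1$ and a smooth \emph{proper} function $\rho\colon X\to\bR$ with
\[
\rho\circ\gamma=\rho+1,\qquad \pi^*\theta=-(\log\lambda)\,d\rho .
\]
Put $g=\lambda^\rho g_0$, $\omega=\lambda^\rho\omega_0$ and $\alpha=\lambda^\rho\pi^*\eta$. Then $g$ is K\"ahler, $\omega=d\alpha$, $\gamma^*\alpha=\lambda\alpha$, and
\begin{equation}\label{bounds}
|\alpha|_{g_0}\leq C\lambda^\rho,\qquad |\alpha|_g\leq C\lambda^{\rho/2},\qquad |d\rho|_g\leq C\lambda^{-\rho/2}.
\end{equation}
We call a subset of $X$ \emph{bounded above}, or \emph{below}, if $\rho$ is so on it.

A form $a$ on $X$ has \emph{weight} $w\in\bC$ if $\gamma^*a=\lambda^wa$. Such forms are the forms on $M$ with values in a flat line bundle $F_w$. This bundle depends holomorphically on $w$ and is periodic with period $2\pi i/\log\lambda$. Forms of weight zero descend to $M$.

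\begin{lemma}\label{generic}
There is $\delta>0$ such that $H^{0,1}(M,F_w)=0$ whenever $\re w=\delta$.
\end{lemma}

\begin{proof}
Multiplication by $\lambda^{w\rho}$ identifies forms on $M$ with forms of weight $w$. In this way the operators in (a) and (b) below become families of operators on $M$ which are polynomial in $w$ and have a fixed injective principal symbol. By analytic Fredholm theory, if such a family is injective for one $w$, it is injective outside a discrete set.

(a) The operator $f\mapsto\tr_\omega\partial\db f$, from weight $w$ to weight $w-1$, is a multiple of the Laplacian of $g$ and has index zero. Suppose that $\re w=(1-m)/2$ and that $f$ is harmonic. Then $\bar f*df$ has weight zero, and Stokes' theorem on $M$ gives $df=0$, hence $f=0$. So this operator is bijective outside a discrete set of weights.

(b) Consider $d$ on $(1,0)$-forms of weight $w$. If $\re w=(1-m)/2$ and $d\sigma=0$, then
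\[
i\sigma\wedge\bar\sigma\wedge\omega^{m-1}=d(i\sigma\wedge\bar\sigma\wedge\alpha\wedge\omega^{m-2})
\]
is the differential of a form of weight zero, so $\sigma=0$. Hence, outside a discrete set of weights, there is no non-zero closed $(1,0)$-form.

Choose $w$ with $\re w=(2-m)/2$ such that the conclusion of (a) holds at $w$ and that of (b) at $\bar w$. Let $a$ be a $\db$-closed $(0,1)$-form of weight $w$. By (a), after subtracting some $\db f$ we may assume that $da=\partial a$ is a primitive $(1,1)$-form. The Hodge--Riemann relations give
\[
-c\,|da|^2\omega^m=da\wedge d\bar a\wedge\omega^{m-2}=d(a\wedge d\bar a\wedge\omega^{m-2}),
\]
and the form in parentheses has weight zero. Thus $da=0$, and (b) gives $\bar a=0$. So $H^{0,1}(M,F_w)=0$ for this $w$.

By Grauert's semicontinuity theorem, the set of $w$ with $H^{0,1}(M,F_w)\neq0$ is analytic, hence discrete. Since it is periodic, its real parts form a discrete subset of $\bR$.
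\end{proof}

\subsection{Holomorphic sections}
As $d\alpha$ has type $(1,1)$, we have $\db\alpha^{0,1}=0$. So $D=\db-i\alpha^{0,1}\wedge{}$ is a holomorphic structure on the trivial line bundle over $X$; call the resulting bundle $L$. Locally we can solve $\db q=i\alpha^{0,1}$, and then $dd^c(2\re q)=-\omega$. For $\tau>0$, the solutions of
\begin{equation}\label{twisted}
\db s=i\tau\alpha^{0,1}s
\end{equation}
are locally the products of $e^{\tau q}$ with holomorphic functions. In particular
\begin{equation}\label{curv}
dd^c\log|s|^2=-\tau\omega\quad\text{where } s\neq0 .
\end{equation}
Thus $L$, with the metric $|s|^2$, has curvature form $\omega$. Let $\cS$ be the space of functions $s$ on $X$ with $Ds=0$ and $|s|=O(\lambda^{\delta\rho})$ as $\rho\to-\infty$.

\begin{proposition}\label{sections}
If $E\subset X$ is not bounded above, some $s\in\cS$ is not identically zero on $E$.
\end{proposition}

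\begin{proof}
Give $X$ a Hermitian metric equal to $g_0$ for $\rho\leq0$ and to $g$ for $\rho\geq1$; it is complete. Give $L$ a metric equal to $\lambda^{-2\delta\rho}|s|^2$ for $\rho\leq0$ and to $|s|^2$ for $\rho\geq1$. Norms and adjoints refer to these metrics. We claim that, for some $R\geq1$,
\begin{equation}\label{coercive}
\|a\|^2\leq C\big(\|Da\|^2+\|D^*a\|^2\big)
\end{equation}
for all smooth $L$-valued $(0,1)$-forms $a$ with compact support in $\{|\rho|>R\}$.

On $\{\rho>R\}$, regard $a$ as an $(m,1)$-form with values in $K_X^{-1}\otimes L$. This bundle has curvature $\omega+\mathrm{Ric}(\omega)$, which is at least $\omega/2$ for large $R$ because $\mathrm{Ric}(\omega)$ is $\gamma$-invariant. The Bochner--Kodaira--Nakano inequality gives \eqref{coercive}.

On $\{\rho<-R\}$, write $a=\lambda^{\delta\rho}b$. The norm becomes the $L^2$-norm of $g_0$, and $D$ becomes $D_0-i\alpha^{0,1}\wedge{}$, where $D_0=\lambda^{-\delta\rho}\circ\db\circ\lambda^{\delta\rho}$ commutes with $\gamma^*$. The Fourier components $b_t=\sum_{j\in\bZ}\lambda^{-ijt}(\gamma^j)^*b$, with $0\leq t\leq2\pi/\log\lambda$, have weight $it$. On forms of this weight, $D_0$ is conjugate to the Dolbeault operator of $F_{\delta+it}$. By Lemma \ref{generic} and Hodge theory, its Laplacian on $(0,1)$-forms has positive first eigenvalue, and this eigenvalue is continuous in $t$. Parseval's identity gives \eqref{coercive} for $D_0$. By \eqref{bounds}, the remaining term has operator norm at most $C\lambda^{-R}$ and is absorbed for large $R$. This proves the claim.

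By a partition of unity, \eqref{coercive} holds for all compactly supported $a$ once we add to its right-hand side the integral of $C|a|^2$ over a fixed compact set. By completeness this estimate extends to $\mathrm{Dom}\,D\cap\mathrm{Dom}\,D^*$. Elliptic estimates and Rellich's lemma now have the usual consequences \cite[\S1.1]{Hormander}. The space $\cH$ of $L^2$ harmonic $L$-valued $(0,1)$-forms is finite-dimensional, and every $D$-closed $L^2$ form $a\perp\cH$ of type $(0,1)$ can be written as
\begin{equation}\label{solve}
a=Ds',\qquad \|s'\|\leq C\|a\| .
\end{equation}
Moreover, every $L^2$ solution of $Ds=0$ lies in $\cS$, by interior estimates on $g_0$-balls of fixed radius.

Next we construct the usual peak sections. Let $x\in X$ with $j\leq\rho(x)<j+1$, where $j$ is large, and put $y=\gamma^{-j}x$ and $\tau=\lambda^j$. Pulling back by $\gamma^j$ turns $g$ into $\tau g$ and the equation $Ds=0$ into \eqref{twisted}. Take coordinates $z$ centred at $y$. Subtracting a holomorphic polynomial from $q$, we arrange that $q(y)=0$ and $c|z|^2\leq-\re q\leq C|z|^2$ on a ball. The constants and the radius are uniform, since $y$ lies in a compact set. Multiply $e^{\tau q}$ by a fixed cut-off function and transport the result back to $x$. We obtain a section $\sigma_x$, supported at bounded $g_0$-distance from $x$, with $\sigma_x(x)=1$ and $\|D\sigma_x\|\leq Ce^{-c\tau}$. It is holomorphic on the ball $B_x=\gamma^j\{|z|<\tau^{-1/2}\}$. The mean value inequality gives $|s'(x)|\leq C\|s'\|$ for every section $s'$ holomorphic on $B_x$.

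Choose $N=\dim\cH+1$ points $x_1,\ldots,x_N\in E$ at which $\rho$ is large and such that the sections $\sigma_{x_k}$ have disjoint supports. There is a combination $\sigma=\sum c_k\sigma_{x_k}$ with $\max|c_k|=1$ and $D\sigma\perp\cH$. Solve $Ds'=D\sigma$ by \eqref{solve}. Then $s'$ is holomorphic on each $B_{x_k}$, and $|s'(x_k)|<1$ for all $k$ if the values $\rho(x_k)$ are large enough. So $\sigma-s'\in\cS$ is non-zero at some $x_k$.
\end{proof}

\subsection{Subvarieties and order of vanishing}
We call an irreducible closed analytic subset $Y\subset X$ of dimension $p\geq1$ \emph{admissible} if $\int_{Y\cap\{\rho\leq0\}}\omega^p<\infty$.

\begin{lemma}\label{stokes}
Let $Y$ be admissible, and let $\chi$ be a smooth function on $Y$ equal to $1$ for $\rho\ll0$ and to $0$ for $\rho\gg0$. Then
\[
\int_Y\chi\,\omega^p=-\int_Yd\chi\wedge\alpha\wedge\omega^{p-1}.
\]
In particular, $Y$ is not bounded above.
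\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Apply Stokes' theorem on $Y$ to $\zeta(\rho+j)\,\chi\,\alpha\wedge\omega^{p-1}$. Since $|d\rho\wedge\alpha|_g\leq C$, the term containing $\zeta'$ is bounded by a multiple of the volume of $Y\cap\{\rho\leq1-j\}$, which tends to zero as $j\to\infty$. If $Y$ were bounded above, we could take $\chi=1$ and conclude that $Y$ has volume zero.
\end{proof}

\begin{lemma}\label{cut}
Let $Y$ be admissible of dimension $p$, let $s\in\cS$ be not identically zero on $Y$, and put $Z=Y\cap\{s=0\}$.
\begin{enumerate}
\item If $p=1$, then $Z\cap\{\rho\leq0\}$ is finite. If $p\geq2$, every irreducible component of $Z$ is admissible.
\item If $p\geq2$ and $Y$ is not bounded below, then some irreducible component of $Z$ is not bounded below.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $u=\log|s|^2$ and $u_k=\max(u,-k)$ for $k>0$. The currents $T_k=(\omega+dd^cu_k)\wedge[Y]$ are positive. By the Poincar\'e--Lelong formula they converge to $2\pi[\mathrm{div}(s|_Y)]\geq2\pi[Z]$. Let $\chi=\chi(\rho)\geq0$ be equal to $1$ for $\rho\leq1$ and to $0$ for $\rho\geq2$. The function $u_k+k$ vanishes for $\rho\ll0$, so we may integrate by parts:
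\[
\int\chi\,T_k\wedge\omega^{p-1}=\int_Y\chi\,\omega^p+\int_Y(u_k+k)\,dd^c\chi\wedge\omega^{p-1}.
\]
The constant $k$ contributes nothing, because $d^c\chi$ has compact support. Since $|u_k|\leq|u|$ and $u$ is locally integrable on $Y$, the right-hand side is bounded in $k$. Hence $\int_{Z\cap\{\rho\leq0\}}\omega^{p-1}<\infty$.

(2) By (1) and Lemma \ref{stokes}, no component of $Z$ is bounded above. So every component meeting $\{\rho\leq0\}$ meets the compact set $\{\rho=0\}$, and there are finitely many such components. It therefore suffices to show that $Z$ is not bounded below.

Suppose that $s\neq0$ on $Y\cap\{\rho\leq b\}$. Near this set $u$ is smooth and $dd^cu=-\omega$, and $u\to-\infty$ as $\rho\to-\infty$. Let $\beta\colon\bR\to[0,1]$ be smooth and non-increasing, equal to $1$ near $-\infty$ and to $0$ on a neighbourhood of $u(Y\cap\{\rho=b\})$. Put $\chi=\beta(u)$ on $Y\cap\{\rho\leq b\}$ and $\chi=0$ on the rest of $Y$. Use Lemma \ref{stokes}, and then Stokes' theorem for the compactly supported form $d\chi\wedge\alpha\wedge d^cu\wedge\omega^{p-2}$. We get
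\begin{align*}
0<\int_Y\chi\,\omega^p&=\int_Yd\chi\wedge\alpha\wedge dd^cu\wedge\omega^{p-2}\\
&=\int_Yd\chi\wedge d^cu\wedge\omega^{p-1}\leq0 ,
\end{align*}
because $d\chi\wedge d^cu=\beta'(u)\,du\wedge d^cu$ on the support of $\chi$. This is a contradiction.
\end{proof}

\begin{lemma}\label{order}
Let $\Sigma$ be an admissible curve which is not bounded below, and let $s\in\cS$ be not identically zero on $\Sigma$. Then there is $N>0$ such that $|s|$ is not $O(\lambda^{N\rho})$ on $\Sigma$ as $\rho\to-\infty$.
\end{lemma}

\begin{proof}
First we show that every smooth loop in $X$, of $g$-length $\ell$, satisfies
\begin{equation}\label{iso}
\Big|\oint\alpha\Big|\leq C\ell^2 .
\end{equation}
Both sides are multiplied by $\lambda$ under $\gamma$, so we may assume that the loop meets $\{0\leq\rho\leq1\}$. If $\ell$ is less than a small constant, the loop bounds a cone of area $O(\ell^2)$ in a coordinate ball, and Stokes' theorem applies. Otherwise, since $\lambda^{\rho/2}$ is Lipschitz for $g$ by \eqref{bounds}, we have $|\alpha|_g\leq C\lambda^{\rho/2}\leq C\ell$ along the loop. This proves \eqref{iso}.

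By Lemma \ref{cut}, there is $b$ such that $s\neq0$ on $\Sigma\cap\{\rho\leq b\}$. We work on the normalization of $\Sigma$, with the metric induced by $g$. Put $u=\log|s|^2$, and for large $t$ set
\[
\Omega_t=\{\rho<b,\ u<-t\},\qquad A(t)=\int_{\Omega_t}\omega .
\]
The function $A$ is finite, positive and non-increasing. For almost every large $t$, the boundary $\partial\Omega_t$ is a finite union of smooth loops on which $u=-t$, $du\neq0$, and the metric is non-degenerate. Let $\ell(t)$ be their total length. Stokes' theorem, with the cut-off used in Lemma \ref{stokes}, and \eqref{iso} give
\[
A(t)=\int_{\partial\Omega_t}\alpha\leq C\ell(t)^2 .
\]
The flux
\[
\Phi(t)=\int_{\partial\Omega_t}d^cu=\frac12\int_{\partial\Omega_t}|\nabla u|\,d\ell
\]
is bounded. Indeed, \eqref{curv} gives $\Phi(t)=\Phi(t_1)+A(t_1)-A(t)$ for $t>t_1$. By the Cauchy--Schwarz inequality and the coarea formula,
\[
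\ell(t)^2\leq2\Phi(t)\int_{\partial\Omega_t}\frac{d\ell}{|\nabla u|}\leq-CA'(t)
\]
almost everywhere. Thus $A'\leq-cA$ almost everywhere. As $A$ is monotone, it follows that $A(t)\leq Ce^{-c_1t}$ for some $c_1>0$.

On the other hand, $\Sigma$ meets every level set of $\rho$. Apply Lelong's lower bound for the area in a $g_0$-ball of fixed radius, centred at a point of $\Sigma$ with $\rho=-j-1$. It gives $\int_{\Sigma\cap\{\rho\leq-j\}}\omega\geq c\lambda^{-j}$. If $|s|=O(\lambda^{N\rho})$ on $\Sigma$, then $\Sigma\cap\{\rho\leq-j\}$ is contained in $\Omega_t$ for $t=2Nj\log\lambda-O(1)$. Letting $j\to\infty$ we obtain $2Nc_1\leq1$. So any larger $N$ has the required property.
\end{proof}

We can now pass from sections of $L$ to holomorphic functions.

\begin{proposition}\label{function}
Let $Y\subset X$ be a $\gamma$-invariant closed analytic subset of positive dimension, with its reduced structure. There is a holomorphic function $f$ on $Y$, not identically zero, such that
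\begin{enumerate}
\item $f\to0$ uniformly as $\rho\to-\infty$;
\item every compact subset of $Y\setminus\{f=0\}$ has a neighbourhood in $X$ which carries a strictly psh function.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y_0$ be an irreducible component of $Y$ of dimension $p\geq1$. The union of the $p$-dimensional components is $\gamma$-invariant, and $\gamma^{-1}$ multiplies its volume form by $\lambda^{-p}$. Summing a geometric series, we see that $Y_0$ is admissible, hence not bounded above. So $\gamma^{-j}Y_0$ meets the compact set $\{0\leq\rho\leq1\}$ for all large $j$. Only finitely many components of $Y$ meet this set. Hence a positive power of $\gamma$ preserves $Y_0$, and $Y_0$ is not bounded below.

Applying Lemma \ref{stokes}, Proposition \ref{sections} and Lemma \ref{cut} a total of $p-1$ times, we find an admissible curve $\Sigma\subset Y_0$ which is not bounded below. By Proposition \ref{sections}, some $s\in\cS$ is not identically zero on $\Sigma$. Put
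\[
S_j=\sup_{Y\cap\{\rho\leq-j\}}|s|\quad(j=0,1,2,\ldots),\qquad \nu=\liminf_{j\to\infty}\frac{-\log S_j}{j}.
\]
Each $S_j$ is positive. We have $\nu>0$ by the definition of $\cS$, and $\nu<\infty$ by Lemma \ref{order}.

We select good scales by the classical device of P\'olya peaks. The numbers $b_j=\log S_j+\nu j$ satisfy $\limsup b_j/j=0$. Let $k\to\infty$ along a sequence with $b_k/k\to0$, and let $j=j(k)\geq0$ maximize $b_j-\frac\nu2|j-k|$. The maximum is at least $b_k=o(k)$, so $j(k)\to\infty$. For these $j$ and all integers $l\geq-j$, maximality gives $b_{j+l}-b_j\leq\frac\nu2|l|$, that is,
\begin{equation}\label{peaks}
S_{j+l}\leq e^{-\nu l+\nu|l|/2}\,S_j .
\end{equation}

The function $f_j=S_j^{-1}\,s\circ\gamma^{-j}$ solves \eqref{twisted} on $X$ with $\tau=\lambda^{-j}$. By \eqref{peaks},
\[
|f_j|\leq e^{-\nu l+\nu|l|/2}\quad\text{on } Y\cap\{\rho\leq-l\},\qquad l\geq-j .
\]
The supremum of $|f_j|$ on $Y\cap\{\rho\leq0\}$ is $1$. By the case $l=1$, it is attained in the compact set $Y\cap\{-1\leq\rho\leq0\}$. Locally $e^{-\lambda^{-j}q}f_j$ is holomorphic, and $e^{-\lambda^{-j}q}\to1$. By Montel's theorem on the reduced complex space $Y$, a subsequence of the $f_j$ converges locally uniformly on $Y$ to a holomorphic function $f$. It is not identically zero, and it satisfies (1).

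If $f\neq0$ on a compact set, some $f_j$ is non-zero on a neighbourhood of that set in $X$. There $-\log|f_j|^2$ is strictly psh by \eqref{curv}. This proves (2).
\end{proof}

\subsection{Local maximum sets}
A non-empty closed set $K\subset X$ is a \emph{local maximum set} if there is no point $x\in K$ with a strictly psh function $v$, defined near $x$, such that $v|_K$ has a local maximum at $x$. If such $x$ and $v$ exist, we can make the maximum strict by subtracting $\varepsilon|z-x|^2$ in local coordinates. A local maximum set has no isolated points.

\begin{proposition}\label{nomax}
No local maximum set in $X$ is bounded above.
\end{proposition}

\begin{proof}
Suppose the contrary. Let $Y$ be the intersection of all closed analytic subsets of $X$ which contain every local maximum set that is bounded above. Then $Y$ is analytic, $\gamma$-invariant and of positive dimension. Let $f$ be given by Proposition \ref{function}. We show that $f$ vanishes on every local maximum set $K$ which is bounded above. Since $\{f=0\}$ is a proper analytic subset of $Y$, this contradicts the definition of $Y$.

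Assume that $f|_K\not\equiv0$. By Proposition \ref{function}(1), $|f|$ attains its maximum on $K$. After multiplying $f$ by a constant, we have $|f|\leq1$ on $K$, and $K'=K\cap\{f=1\}$ is compact and non-empty. By Proposition \ref{function}(2) there is a strictly psh function $v$ near $K'$. Let $x$ be a maximum point of $v|_{K'}$. Take a small closed coordinate ball $B$ centred at $x$, near which $f$ extends holomorphically. Perturb $v$ so that $x$ is its only maximum point on $K'\cap B$.

The function $v+N(\re f-1)$ is strictly psh. Let $x_N$ be a point where it attains its maximum on $K\cap B$; this maximum is at least $v(x)$. As $N\to\infty$, every limit point of $x_N$ lies in $K'\cap B$ and has $v\geq v(x)$, so $x_N\to x$. Thus $x_N$ is interior to $B$ for large $N$, which is impossible for a local maximum set.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{potential}]
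We claim that there are an integer $j\geq1$ and a function $v\in C^\infty(X,\bR)$ with
\begin{equation}\label{shell}
\begin{gathered}
dd^cv>0\ \text{ on }\{-j\leq\rho\leq2\},\\
v<0\ \text{ on }\{\rho=-j\},\qquad v>0\ \text{ on }\{0\leq\rho\leq2\}.
\end{gathered}
\end{equation}
Suppose not, and fix $j$. Consider the triples $(dd^cv,-v,v)$, restricted to these three compact sets. They form a linear subspace of a Banach space of continuous sections, and this subspace misses the open cone of positive triples. By the Hahn--Banach theorem there are a positive current $T$ of bidimension $(1,1)$ supported in $\{-j\leq\rho\leq2\}$ and positive measures $\mu_-$ on $\{\rho=-j\}$ and $\mu_+$ on $\{0\leq\rho\leq2\}$, not all zero, such that
\begin{equation}\label{dual}
\langle T,dd^cv\rangle=\int v\,d\mu_--\int v\,d\mu_+\quad\text{for all } v\in C^\infty(X,\bR).
\end{equation}
Put $K_j=\supp T$. The measures $\mu_\pm$ have disjoint supports, so \eqref{dual} shows that both are supported in $K_j$; in particular $K_j\neq\emptyset$. Taking $v=1$ shows that they have the same mass.

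Let $h\colon\bR\to\bR$ be smooth, with $h=0$ on $(-\infty,0]$ and $h',h''>0$ on $(0,\infty)$. We check that no strictly psh function $v$ has a local maximum on $K_j$ at a point $x\notin\supp\mu_-$. Otherwise, make the maximum strict and take a small closed ball $B$ about $x$, disjoint from $\supp\mu_-$. Adding a constant, we may assume that $v(x)>0$ and $v<0$ on $K_j\cap\partial B$. Multiply $h(v)$ by a non-negative cut-off function supported in the interior of $B$ and equal to $1$ near $K_j\cap B\cap\{v\geq0\}$. The product is non-negative, psh near $K_j$, and strictly psh near $x$. For this test function the left-hand side of \eqref{dual} is positive and the right-hand side is not, a contradiction.

If $\mu_+=0$, then $\mu_-=0$ and $K_j$ is a compact local maximum set, contrary to Proposition \ref{nomax}. So every $K_j$ meets $\{0\leq\rho\leq2\}$. A subsequence of the $K_j$ converges, in the sense of Kuratowski, to a non-empty closed set $K\subset\{\rho\leq2\}$. If a strictly psh function had a strict local maximum on $K$, it would have a local maximum on $K_j$ at a nearby point for large $j$ in the subsequence. This point lies outside $\{\rho=-j\}$, which we have just excluded. So $K$ is a local maximum set, again contrary to Proposition \ref{nomax}. The claim is proved.

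Take $j$ and $v$ as in \eqref{shell}, and a smooth function $\zeta\geq0$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\psi=\zeta(\rho)h(v)$ on $\{\rho\geq-j\}$ and $\psi=0$ elsewhere. Then $\psi$ is smooth, non-negative and compactly supported, and $dd^c\psi\geq0$ on $\{\rho\leq1\}$. On $\{0\leq\rho\leq1\}$ we have $\psi>0$ and $dd^c\psi\geq c\omega_0$, while $dd^c\psi\geq-C\omega_0$ on $\{1\leq\rho\leq2\}$. For $\kappa>1$ consider the locally finite sum
\[
\varphi=\sum_{k\in\bZ}\kappa^k\,\psi\circ\gamma^{-k}.
\]
It is positive and satisfies $\varphi\circ\gamma=\kappa\varphi$. On $\{0\leq\rho\leq1\}$, the terms with $k\geq1$ are psh and those with $k\leq-2$ vanish. Hence $dd^c\varphi\geq(c-C/\kappa)\omega_0$ there. For $\kappa>C/c$ the function $\varphi$ is therefore strictly psh on all of $X$. The form $\varphi^{-1}dd^c\varphi$ descends to an lcK metric on $M$ with potential $\varphi$. Its Lee form is $-d\log\varphi$, whose class is $\frac{\log\kappa}{\log\lambda}[\theta]$.
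\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $n=1$ is in \cite{BM}, so let $n\geq2$. On a nilmanifold, $H^*_\theta(V)=0$ for every closed non-exact 1-form $\theta$. Indeed, this cohomology is computed by the Lie algebra \cite{Hattori}, and the cohomology of a nilpotent Lie algebra with coefficients in a non-trivial one-dimensional module vanishes \cite{Dixmier}. So the lcK metric is exact, and by Theorem \ref{potential} the complex manifold $V$ has an lcK metric with potential and rational Lee class.

By \cite[Theorem 2.1]{OVtop}, a compact complex manifold of complex dimension at least $3$ with such a metric has a small deformation which carries a Vaisman metric. Hence the smooth manifold $V$ has a Vaisman structure. The main theorem of \cite{Bazzoni} states that a nilmanifold $\Gamma\bs G$ of dimension $2n+2$ with a Vaisman structure has $G\cong H(1,n)\times\bR$.
\end{proof}

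The argument extends to infra-nilmanifolds and, for exact metrics, to solvmanifolds.

\begin{corollary}
Let $V$ be a compact aspherical manifold of dimension $2n+2\geq6$ with an lcK structure whose Lee class is rational. Assume either that $\pi_1(V)$ is virtually nilpotent, or that $\pi_1(V)$ is virtually polycyclic and the metric is exact. Then $V$ is finitely covered by a nilmanifold quotient of $H(1,n)\times\bR$.
\end{corollary}

\begin{proof}
Pass to a finite cover whose fundamental group is poly-$\bZ$, and nilpotent in the first case. The Lee class remains non-zero and rational. In the first case the cover is homotopy equivalent to a nilmanifold, so $H^2_\theta=0$ and the metric is exact there too. By Theorem \ref{potential} and \cite[Theorem 2.1]{OVtop}, the cover has a Vaisman structure. Gomes \cite{Gomes} proved that a compact aspherical Vaisman manifold with poly-$\bZ$ fundamental group is finitely covered by a nilmanifold quotient of $H(1,n)\times\bR$.
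\end{proof}

\begin{remark}
By \cite{OVrank}, Theorem \ref{potential} has a converse. Thus a compact complex manifold has an lcK metric with potential if and only if it has an exact lcK metric with rational Lee class.
\end{remark}

\begin{remark}\label{rem:irr}
Rationality is what makes $\rho$ proper. We used this throughout, most seriously for the finite dimension of $\cH$ and for the finite area and flux in Lemma \ref{order}. One cannot simply perturb an irrational class. If $\theta'$ is closed and near $\theta$, the form $d_{\theta'}\eta$ still tames the complex structure, but it need not have type $(1,1)$, and then $D^2\neq0$. Ugarte's conjecture therefore remains open in dimension at least $6$ for complex structures which are not left-invariant and all of whose lcK metrics have irrational Lee class.
\end{remark}

\section{Two examples}\label{sec:3}

When $b_1(M)=1$, every Lee class is rational and exactness is the only hypothesis of Theorem \ref{potential}. It holds automatically in our first example and fails in the second.

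\subsection{Example 1}
Let $N$ be a closed manifold of dimension $2m-1\geq5$ with $b_1(N)=0$, for instance a sphere. Consider any complex structure on $M=N\times S^1$ which admits an lcK metric. The Lee class is pulled back from a non-zero class on $S^1$, whose Morse--Novikov cohomology vanishes. By the K\"unneth formula $H^*_\theta(M)=0$, so the metric is exact. Hence $M$ has an lcK metric with potential. It follows that $M$ embeds holomorphically in a linear Hopf manifold \cite{OVpot} and is diffeomorphic to a Vaisman manifold \cite{OVtop}.

\subsection{Example 2}
Let $M$ be the blow-up at a point of the Hopf manifold $(\bC^m\setminus\{0\})/\langle z\mapsto2z\rangle$. It is lcK \cite{Vuletescu} and $b_1(M)=1$. The exceptional divisor is simply connected, so it lifts to every cover of $M$. No cover then carries a strictly psh function, and $M$ has no lcK metric with potential. So exactness cannot be removed from Theorem \ref{potential}. The lifts of the exceptional divisor are compact local maximum sets, of the kind that Proposition \ref{nomax} excludes in the exact case.

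\begin{thebibliography}{99}

\bibitem{Bazzoni} G. Bazzoni, \emph{Vaisman nilmanifolds}, Bull. Lond. Math. Soc. 49 (2017), 824--830.

\bibitem{BM} G. Bazzoni and J. C. Marrero, \emph{On locally conformal symplectic manifolds of the first kind}, Bull. Sci. Math. 143 (2018), 1--57.

\bibitem{CFdL} L. A. Cordero, M. Fern\'andez and M. de Le\'on, \emph{Compact locally conformal K\"ahler nilmanifolds}, Geom. Dedicata 21 (1986), 187--192.

\bibitem{Demailly} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{Dixmier} J. Dixmier, \emph{Cohomologie des alg\`ebres de Lie nilpotentes}, Acta Sci. Math. Szeged 16 (1955), 246--250.

\bibitem{GO} G. Gentili and A. Otiman, \emph{On the existence of special Hermitian metrics on lcK manifolds}, arXiv:2612.03955.

\bibitem{Gomes} L. H. S. Gomes, \emph{Vaisman solvmanifolds as finite quotients of Kodaira--Thurston nilmanifolds}, arXiv:2504.03557.

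\bibitem{Goto} R. Goto, \emph{On the stability of locally conformal K\"ahler structures}, J. Math. Soc. Japan 66 (2014), 1375--1401.

\bibitem{Gromov85} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{Gromov} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991), 263--292.

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{An intrinsic characterization of K\"ahler manifolds}, Invent. Math. 74 (1983), 169--198.

\bibitem{Hattori} A. Hattori, \emph{Spectral sequence in the de Rham cohomology of fibre bundles}, J. Fac. Sci. Univ. Tokyo Sect. I 8 (1960), 289--331.

\bibitem{Hormander} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem{Li} X. Li, \emph{On classification of class VII surfaces}, arXiv:2612.13323.

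\bibitem{OpenAI} OpenAI, \emph{Global spherical shells on minimal surfaces of class VII}, preprint, 2026.

\bibitem{OVMN} L. Ornea and M. Verbitsky, \emph{Morse--Novikov cohomology of locally conformally K\"ahler manifolds}, J. Geom. Phys. 59 (2009), 295--305.

\bibitem{OVpot} L. Ornea and M. Verbitsky, \emph{Locally conformal K\"ahler manifolds with potential}, Math. Ann. 348 (2010), 25--33.

\bibitem{OVtop} L. Ornea and M. Verbitsky, \emph{Topology of locally conformally K\"ahler manifolds with potential}, Int. Math. Res. Not. (2010), 717--726.

\bibitem{OVrank} L. Ornea and M. Verbitsky, \emph{LCK rank of locally conformally K\"ahler manifolds with potential}, J. Geom. Phys. 107 (2016), 92--98.

\bibitem{OVV} L. Ornea, M. Verbitsky and V. Vuletescu, \emph{Weighted Bott--Chern and Dolbeault cohomology for LCK-manifolds with potential}, J. Math. Soc. Japan 70 (2018), 409--422.

\bibitem{Sawai} H. Sawai, \emph{Locally conformal K\"ahler structures on compact nilmanifolds with left-invariant complex structures}, Geom. Dedicata 125 (2007), 93--101.

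\bibitem{Slodkowski} Z. S\l odkowski, \emph{Local maximum property and $q$-plurisubharmonic functions in uniform algebras}, J. Math. Anal. Appl. 115 (1986), 105--130.

\bibitem{Taubes} C. H. Taubes, \emph{Gauge theory on asymptotically periodic 4-manifolds}, J. Differential Geom. 25 (1987), 363--430.

\bibitem{Ugarte} L. Ugarte, \emph{Hermitian structures on six-dimensional nilmanifolds}, Transform. Groups 12 (2007), 175--202.

\bibitem{Vuletescu} V. Vuletescu, \emph{Blowing-up points on l.c.K. manifolds}, Bull. Math. Soc. Sci. Math. Roumanie 52 (2009), 387--390.

\end{thebibliography}

\end{document}
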